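\documentclass[12pt]{amsart}
\usepackage[T1]{fontenc}
\usepackage{geometry}
\usepackage{amsmath,amssymb,amsthm,enumerate}
\allowdisplaybreaks
\numberwithin{equation}{section}

\newtheorem{theorem}{{\sc Theorem}}[section]
\newtheorem{corollary}[theorem]{{\sc Corollary}}
\newtheorem{lemma}[theorem]{{\sc Lemma}}
\newtheorem{proposition}[theorem]{{\sc Proposition}}
\theoremstyle{remark}
\newtheorem{remark}[theorem]{{\sc Remark}}

\newcommand{\R}{\mathbb{R}}
\newcommand{\N}{\mathbb{N}}
\newcommand{\E}{\mathbb{E}}
\newcommand{\V}{\mathbb{V}}
\newcommand{\F}{\mathcal{F}}
\newcommand{\D}{\mathcal{D}}
\newcommand{\W}{\mathcal{W}}
\newcommand{\Lop}{\mathcal{L}}
\newcommand{\op}{\mathrm{op}}
\DeclareMathOperator{\Var}{Var}
\DeclareMathOperator{\Cov}{Cov}
\DeclareMathOperator{\diag}{diag}
\renewcommand{\phi}{\varphi}

\begin{document}

\title[Contraction bounds for symmetric $U$-statistics]{Contraction bounds for symmetric $U$-statistics\\ without a product formula}
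\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
We give a short proof of the one- and multi-dimensional quantitative central limit theorems (CLTs) of D\"obler and Peccati (2019) for degenerate symmetric $U$-statistics, whose bounds are expressed through {\it contractions}. By conditioning two products of kernels on the variables they share, we dominate both error terms of Stein's method by the same sum of squares, which is then evaluated by one counting step. The resulting bounds have the original combinatorial coefficients, smaller numerical constants, and no additive remainder.
\end{abstract}

\maketitle

\section{Motivation and Overview}

\subsection{Introduction}
In \cite{DP19}, D\"obler and Peccati proved that {\it the Wasserstein distance between a normalized, degenerate, symmetric $U$-statistic and a standard Gaussian variable is at most an explicit linear combination of norms of contractions of the kernel, plus a term of order $n^{-1/2}$}. This is Theorem 3.3 of that reference, and its Theorem 4.2 is a version for vectors. Together they extend Hall's CLT \cite{Hall84} to every order and every dimension.

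\smallskip

The aim of this note is to prove both theorems by a direct argument (see Theorems \ref{t:one} and \ref{t:multi} below). The original proof combines four ingredients:
\begin{enumerate}[(1)]
\item abstract normal approximation theorems for exchangeable pairs;
\item a product formula, which gives the Hoeffding decomposition of a product of two $U$-statistics \cite[Proposition 2.6]{DP19} and rests on a more general formula from \cite{DP17};
\item the Hoeffding decomposition of the conditional second moment of the increment of the pair \cite[Lemmas 2.7 and 3.3]{DP17};
\item a combinatorial comparison with the fourth cumulant \cite[Lemma 2.10]{DP17}, which controls the fourth moment of the increment and introduces a constant $\kappa_p$.
\end{enumerate}
We use none of these. Let $D_aW$ be the sum of those terms of the statistic $W$ that contain the $a$-th observation. Stein's method reduces the problem to estimating
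\[
\Var\Bigl(\sum_a (D_aW)^2\Bigr)\qquad\text{and}\qquad \sum_a\E\bigl[(D_aW)^4\bigr].
\]
Each is a sum indexed by two products of two kernels, and only products that share a variable contribute. Given their shared variables, two such products are independent, and the conditional mean of each is either zero or a contraction. The Cauchy--Schwarz inequality therefore bounds both quantities at once (Proposition \ref{p:key}). Apart from textbook probability, the two theorems use only the classical bounds on the solution of the one-dimensional Stein equation.

\subsection{Comments on previous literature}
The increments $D_aW$ and the identity in Lemma \ref{l:ibp} are known. For quadratic forms they give one of the Stein couplings of Chen and R\"ollin \cite{CR10}, and in general they belong to the Malliavin calculus on product spaces \cite{DH19,Due21,Dob26}. The closest earlier reduction is that of Privault and Serafin \cite{PS22}, who bound the Kolmogorov distance by a variance and a sum of fourth moments built from the same increments. Contraction bounds have also been obtained for non-degenerate statistics in the Wasserstein distance \cite{Dob23} and in high dimension \cite{IK25}. To our knowledge, the existing derivations of such bounds for kernels of arbitrary order, including those in \cite{PS22,Dob23,IK25}, pass through a product formula.

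\smallskip

The devices that replace it here are classical. Conditioning on shared variables is how Hoeffding \cite{Hoe48} computed the variance of a $U$-statistic. Expansions over quadruples of index sets, in which an index occurring only once annihilates the term, go back to de Jong \cite{dJ90}; see \cite{RS13} for related sums on the Poisson space. Identity \eqref{e:cond} and a count similar to ours occur within the proof of the product formula in \cite{DP19}. The interpolation in Section \ref{s:multi} is the method of Barbour and G\"otze \cite{Bar90,Got91}, with derivative estimates as in \cite{Mec09}. Our contribution is the proof of Proposition \ref{p:key}, which obtains the variance bound and the fourth moment bound from one inequality, with no loss in the coefficients of \cite{DP19}.

\subsection{Plan}
Section \ref{s:prelim} fixes the notation and states the key estimate. Sections \ref{s:one} and \ref{s:multi} treat one and several dimensions. Section \ref{s:gen}, on which nothing else depends, recovers the bounds for non-degenerate statistics. The deferred proofs are in Section \ref{s:proofs}. Results of \cite{DP19} are numbered as in its revised arXiv version.

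\section{Preliminary Notions and Auxiliary Results}\label{s:prelim}

\subsection{Symmetric kernels and $U$-statistics}
Let $X_1,X_2,\dotsc$ be i.i.d.\ with law $\mu$ on a measurable space $(E,\mathcal E)$, and fix the sample size $n$. For $J\subseteq\N$ write $X_J=(X_j)_{j\in J}$ and $\F_J=\sigma(X_J)$. Let $\D_p$ be the set of $p$-subsets of $[n]=\{1,\dotsc,n\}$. The symbol $\|\cdot\|_s$ denotes the $L^s$-norm, either of a random variable or of a function on $(E^m,\mu^{\otimes m})$.

A {\bf kernel} of order $p$ will always be a symmetric function $\psi\in L^4(\mu^{\otimes p})$, which may depend on $n$. For $1\le p\le n$, its {\bf $U$-statistic} is $J_p(\psi)=\sum_{J\in\D_p}\psi(X_J)$. The kernel is {\bf degenerate} if its integral with respect to one variable vanishes almost everywhere, that is,
\begin{equation}\label{e:deg}
\E\bigl[\psi(X_J)\,\big|\,\F_{\N\setminus\{a\}}\bigr]=0\qquad\text{whenever } |J|=p\text{ and }a\in J.
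\end{equation}
In this case we call
\[
F=\sum_{J\in\D_p}F_J,\qquad F_J:=\binom np^{-1/2}\psi(X_J),
\]
the {\bf rescaled statistic} of $\psi$. By \eqref{e:deg} the $F_J$ are centered and orthogonal, so that $\E[F]=0$ and $\E[F^2]=\|\psi\|_2^2$.

\subsection{Contractions}
For kernels $\psi,\phi$ of orders $p,q$ and for $0\le l\le r\le p\wedge q$, the {\bf contraction} $\psi\star_r^l\phi$ is defined on $E^{r-l}\times E^{p-r}\times E^{q-r}$ by
\[
(\psi\star_r^l\phi)(y,u,v)=\int_{E^l}\psi(x,y,u)\,\phi(x,y,v)\,d\mu^{\otimes l}(x).
\]
Suppose that $|J|=p$, $|K|=q$, $|J\cap K|=r$, and that $J\triangle K\subseteq S\subseteq J\cup K$ with $|(J\cup K)\setminus S|=l$. By Fubini's theorem the integral above exists almost everywhere, and
\begin{equation}\label{e:cond}
\E\bigl[\psi(X_J)\phi(X_K)\,\big|\,\F_S\bigr]=(\psi\star_r^l\phi)\bigl(X_{J\cap K\cap S},X_{J\setminus K},X_{K\setminus J}\bigr).
\end{equation}
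The Jensen and Cauchy--Schwarz inequalities then give
\begin{equation}\label{e:L4}
\|\psi\star_r^l\phi\|_2\le\|\psi(X_J)\phi(X_K)\|_2\le\|\psi\|_4\|\phi\|_4 .
\end{equation}

Now let $1\le p,q\le n$. For $1\le t\le p+q-1$ and $\lceil t/2\rceil\le r\le t\wedge p\wedge q$, put $m=p+q-t$ and
\[
\gamma_n(p,q,t,r):=\frac{\binom nm^{1/2}}{\binom np^{1/2}\binom nq^{1/2}}\binom{n-m}{t-r}\binom{m}{p-r,\,q-r,\,2r-t},
\]
understood as $0$ if $m>n$. Let $C(p,q,t,r)$ be {\it any} numbers such that
\begin{equation}\label{e:C}
\gamma_n(p,q,t,r)\le C(p,q,t,r)\,n^{t/2-r}.
\end{equation}
This is the inequality that defines the constants of \cite[Lemma 2.9]{DP19}. Since $(n/k)^k\le\binom nk\le n^k$ for $1\le k\le n$, one choice that works for all $n\ge p\vee q$ is $C(p,q,t,r)=p^{p/2}q^{q/2}\binom{m}{p-r,\,q-r,\,2r-t}$. Define
\[
A_1(\psi,\phi):=\sum_{t=1}^{p+q-1}\ \sum_{r=\lceil t/2\rceil}^{t\wedge p\wedge q}C(p,q,t,r)\,\|\psi\star_r^{t-r}\phi\|_2\;n^{t/2-r}.
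\]
Let $A_2(\psi,\phi)$ be the same sum with $\|\psi\star_r^{t-r}\phi\|_2$ replaced by $\|\psi\|_4\|\phi\|_4$ in each term with $r>t/2$. These are the quantities $A_1,A_2$ of \cite[Section 4]{DP19}, where the even and odd values of $t$ in $A_2$ are displayed separately. By \eqref{e:L4} we have $A_1\le A_2$, so every bound below need only be proved for $A_1$.

\subsection{Increments and related estimates}
For a rescaled statistic $F$ and $a\in[n]$, set
\[
D_aF:=\sum_{J\in\D_p:\,a\in J}F_J .
\]
On vectors of rescaled statistics, $D_a$ acts coordinatewise.

\begin{lemma}\label{l:ibp}
Let $F$ be a rescaled statistic of order $p$, let $W$ be a vector of $d$ rescaled statistics of any orders, and let $u:\R^d\to\R$ be Lipschitz. Then
\begin{equation}\label{e:ibp}
p\,\E\bigl[F\,u(W)\bigr]=\sum_{a=1}^n\E\bigl[D_aF\,\bigl(u(W)-u(W-D_aW)\bigr)\bigr].
\end{equation}
In particular, $p\,\E[FG]=\sum_a\E[D_aF\,D_aG]$ for every rescaled statistic $G$.
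\end{lemma}

\begin{proof}
Each $J\in\D_p$ has $p$ elements, so $\sum_aD_aF=pF$. Since $W-D_aW$ does not involve $X_a$, \eqref{e:deg} gives $\E[D_aF\,u(W-D_aW)]=0$. For the last claim take $W=G$ and $u(x)=x$.
\end{proof}

The next estimate is the core of the paper. It is proved in Section \ref{s:proofs}.

\begin{proposition}\label{p:key}
Let $F,G$ be the rescaled statistics of degenerate kernels $\psi,\phi$ of orders $p,q\in[n]$. Then
\begin{align}
\Bigl\|\frac1p\sum_{a=1}^nD_aF\,D_aG-\E[FG]\Bigr\|_2&\le A_1(\psi,\phi),\label{e:key1}\\
\frac1p\sum_{a=1}^n\E|D_aF|^3&\le\|\psi\|_2\,A_1(\psi,\psi).\label{e:key2}
\end{align}
\end{proposition}

\section{Main Results in Dimension One}\label{s:one}

Let $N$ be a standard normal variable. The Wasserstein distance $d_\W(W,N)$ is the supremum of $|\E h(W)-\E h(N)|$ over all $1$-Lipschitz functions $h:\R\to\R$. We use the following standard fact \cite[Lemma 2.4]{CGS11}: for each such $h$ there is an $f\in C^1(\R)$ with
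\begin{equation}\label{e:stein}
f'(x)-xf(x)=h(x)-\E h(N),\qquad \|f'\|_\infty\le\sqrt{2/\pi},\qquad f'\text{ $2$-Lipschitz}.
\end{equation}

\begin{theorem}\label{t:one}
Let $\psi$ be a degenerate kernel of order $p\in[n]$ with $\|\psi\|_2>0$, and let $W=J_p(\psi)/\sqrt{\Var J_p(\psi)}$. Then, for $j=1,2$,
\[
d_\W(W,N)\le\Bigl(\sqrt{\frac2\pi}+1\Bigr)\frac{A_j(\psi,\psi)}{\|\psi\|_2^2}.
\]
\end{theorem}

\begin{remark}\label{r:one}
\begin{enumerate}[(a)]
\item The two bounds of \cite[Theorem 3.3]{DP19} are
\[
\Bigl(\sqrt{\frac2\pi}+\frac43\Bigr)\frac{A_j(\psi,\psi)}{\|\psi\|_2^2}+\frac{2\sqrt2}{3}\sqrt{\frac{p\kappa_p}{n}},\qquad j=1,2.
\]
Theorem \ref{t:one} implies both, and shows that one may take $\kappa_p=0$.
\item The gain is in the constants and not in the rate. Indeed, the term $t=2p-1$, $r=p$ already gives $A_1(\psi,\psi)\ge p\,n^{-1/2}\|\psi\|_2^2$.
\end{enumerate}
\end{remark}

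\begin{proof}[Proof of Theorem \ref{t:one}]
By homogeneity we may assume that $\|\psi\|_2=1$, so that $W$ is the rescaled statistic of $\psi$. For $f$ as in \eqref{e:stein}, Taylor's formula gives
\[
\bigl|f(W)-f(W-D_aW)-f'(W)D_aW\bigr|\le(D_aW)^2.
\]
Inserting this into \eqref{e:ibp}, with $F=W$ and $u=f$, we get
\[
\bigl|\E[f'(W)-Wf(W)]\bigr|\le\sqrt{\frac2\pi}\;\E\Bigl|\frac1p\sum_{a=1}^n(D_aW)^2-1\Bigr|+\frac1p\sum_{a=1}^n\E|D_aW|^3 .
\]
By Proposition \ref{p:key}, the right-hand side is at most $(\sqrt{2/\pi}+1)A_1(\psi,\psi)$.
\end{proof}

\section{Multivariate Results}\label{s:multi}

\subsection{Setup}
Let $\psi^{(1)},\dotsc,\psi^{(d)}$ be degenerate kernels of orders $1\le p_1\le\dots\le p_d\le n$, and let $W=(W(1),\dotsc,W(d))^T$ be the vector of their rescaled statistics. Write $\V=(v_{ik})$ for its covariance matrix, and let $Z\sim N_d(0,\V)$. For $j=1,2$ put
\[
R_j:=\sum_{i,k=1}^dA_j\bigl(\psi^{(i)},\psi^{(k)}\bigr),\qquad
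T_j:=\frac{\sqrt d}{p_1}\sum_{i=1}^dp_i\,\|\psi^{(i)}\|_2\,A_j\bigl(\psi^{(i)},\psi^{(i)}\bigr).
\]
We write $|\cdot|$ for the Euclidean norm and $\|\cdot\|_\op$ for the induced norm of a matrix or a multilinear form. For $h\in C^{k-1}(\R^d)$, let $M_k(h)$ be the Lipschitz constant of the derivative $\nabla^{k-1}h$ with respect to these norms. If $h\in C^k(\R^d)$, then $M_k(h)=\sup_x\|\nabla^kh(x)\|_\op$. Finally, let
\[
\Lop f(x):=\langle x,\nabla f(x)\rangle-\sum_{i,k=1}^dv_{ik}\,\partial_{ik}f(x).
\]

\subsection{Main results}
The following lemma is the vector form of the computation that proved Theorem \ref{t:one}. The details are in Section \ref{s:proofs}.

\begin{lemma}\label{l:multi}
If $f\in C^2(\R^d)$ and $M_2(f),M_3(f)<\infty$, then
\[
\bigl|\E[\Lop f(W)]\bigr|\le M_2(f)\,R_1+\tfrac12M_3(f)\,T_1 .
\]
\end{lemma}

\begin{theorem}\label{t:multi}
The following estimates hold for $j=1,2$.
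\begin{enumerate}[{\normalfont(i)}]
\item If $h\in C^3(\R^d)$ and $M_2(h),M_3(h)<\infty$, then
\[
\bigl|\E h(W)-\E h(Z)\bigr|\le\frac12M_2(h)\,R_j+\frac16M_3(h)\,T_j .
\]
\item If $\V$ is positive definite, $h\in C^2(\R^d)$ and $M_1(h),M_2(h)<\infty$, then
\[
\bigl|\E h(W)-\E h(Z)\bigr|\le\|\V^{-1/2}\|_\op\Bigl(\sqrt{\frac2\pi}\,M_1(h)\,R_j+\frac{\sqrt{2\pi}}8M_2(h)\,T_j\Bigr).
\]
\end{enumerate}
\end{theorem}

\begin{remark}
The bounds of \cite[Theorem 4.2]{DP19} arise from these by four changes, each of which can only increase the right-hand side:
\begin{itemize}
\item the $(i,k)$ term of $R_j$ is multiplied by $(p_i+p_k)/(2p_1)\ge1$;
\item in (i), $M_2(h)$ is replaced by the supremum of the Hilbert--Schmidt norm of $\nabla^2h$;
\item the constants $\frac16$ and $\frac{\sqrt{2\pi}}8$ become $\frac29$ and $\frac{\sqrt{2\pi}}6$;
\item a nonnegative term involving the $\kappa_{p_i}$ is added.
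\end{itemize}
Our finiteness assumptions on $h$ cost nothing. If one of them fails, then by Remark \ref{r:one}(b) the corresponding bound is infinite, except in the trivial case $W=0$.
\end{remark}

\begin{proof}[Proof of Theorem \ref{t:multi}]
For $0\le s\le1$ let $h_s(x):=\E h(sx+\sqrt{1-s^2}\,Z)$, so that $h_1=h$ and $h_0=\E h(Z)$. In both cases $\nabla^2h$ is bounded and continuous. For $0<s<1$ we may therefore differentiate under the expectation, and Gaussian integration by parts gives, with $Y=sx+\sqrt{1-s^2}\,Z$,
\[
\partial_sh_s(x)=\langle x,\E\nabla h(Y)\rangle-s\sum_{i,k}v_{ik}\,\E\,\partial_{ik}h(Y)=\frac1s\,\Lop h_s(x).
\]
This is $O(1+|x|^2)$ uniformly in $s$. Hence, by Fubini's theorem and Lemma \ref{l:multi},
\begin{equation}\label{e:path}
\bigl|\E h(W)-\E h(Z)\bigr|\le\int_0^1\Bigl(M_2(h_s)R_1+\frac12M_3(h_s)T_1\Bigr)\frac{ds}s .
\end{equation}
Part (i) follows because $M_k(h_s)\le s^kM_k(h)$.

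For (ii), let one derivative fall on the Gaussian density. For $k=1,2$ and unit vectors $u_0,\dotsc,u_k$, this gives
\[
\nabla^{k+1}h_s(x)[u_0,\dotsc,u_k]=\frac{s^{k+1}}{\sqrt{1-s^2}}\,\E\bigl[\langle\V^{-1}Z,u_0\rangle\,\nabla^kh(Y)[u_1,\dotsc,u_k]\bigr].
\]
The variable $\langle\V^{-1}Z,u_0\rangle$ is centered normal with standard deviation at most $\|\V^{-1/2}\|_\op$, so
\[
M_{k+1}(h_s)\le\sqrt{\frac2\pi}\,\|\V^{-1/2}\|_\op\,\frac{s^{k+1}}{\sqrt{1-s^2}}\,M_k(h).
\]
Insert this into \eqref{e:path}, and note that $\int_0^1s^k(1-s^2)^{-1/2}ds$ equals $1$ for $k=1$ and $\pi/4$ for $k=2$.
\end{proof}

\section{Bounds for General Symmetric $U$-statistics}\label{s:gen}

Let $\psi$ be a kernel of order $p\in[n]$, not necessarily degenerate, with $\sigma^2:=\Var J_p(\psi)>0$. For $0\le k\le p$ put $g_k(y):=\E\psi(y,X_1,\dotsc,X_{p-k})$, $y\in E^k$. Hoeffding's decomposition (see \cite[Section 5.1]{Ser80}) states that the kernels $\psi_1,\dotsc,\psi_p$ given by
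\begin{equation}\label{e:hoeff}
\psi_i(X_J)=\sum_{J'\subseteq J}(-1)^{i-|J'|}g_{|J'|}(X_{J'}),\qquad |J|=i,
\end{equation}
are degenerate, and that $J_p(\psi)-\E J_p(\psi)=\sum_{i=1}^p\binom{n-i}{p-i}J_i(\psi_i)$. We use the notation of Section \ref{s:multi} with $d=p$, $p_i=i$ and $\psi^{(i)}=\sigma^{-1}\binom ni^{1/2}\binom{n-i}{p-i}\psi_i$. Then
\[
U:=\sigma^{-1}\bigl(J_p(\psi)-\E J_p(\psi)\bigr)=W(1)+\dots+W(p),\qquad\sum_{i,k}v_{ik}=1 .
\]

All the norms in $R_j$ and $T_j$ can be estimated in terms of the $g_k$, by the next lemma and the identity $\|\psi_i\|_4^2=\|\psi_i\star_i^0\psi_i\|_2$. The lemma comes from \cite{DKP22} and is also Lemma 5.1 of \cite{DP19}. We reprove it in Section \ref{s:proofs}.

\begin{lemma}\label{l:g}
Let $1\le r\le i\wedge k$, $i\vee k\le p$ and $0\le l\le r$. Then
\[
\|\psi_i\star_r^l\psi_k\|_2\le2^{i+k}\max\|g_j\star_a^bg_m\|_2 .
\]
The maximum is over the nonnegative integers $j\le i$, $m\le k$ and $b\le a\le r\wedge j\wedge m$ such that $b\le l$, $a-b\le r-l$, $j+m-a-b\le i+k-r-l$, and $(a,b)=(r,l)$ if $j=m=p$.
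\end{lemma}

\begin{corollary}\label{c:gen}
For $j=1,2$ and every $g\in C^3(\R)$ with three bounded derivatives,
\begin{align*}
\bigl|\E g(U)-\E g(N)\bigr|&\le\tfrac12\,p\,\|g''\|_\infty R_j+\tfrac16\,p^{3/2}\|g'''\|_\infty T_j,\\
d_\W(U,N)&\le\sqrt{2/\pi}\;p\,R_j+p^{3/2}\,T_j .
\end{align*}
\end{corollary}

\begin{remark}
Together with Lemma \ref{l:g}, the first bound gives \cite[Theorem 5.2]{DP19} up to factors depending only on $p$. A Wasserstein bound of the second kind was obtained earlier in \cite{Dob23}.
\end{remark}

\begin{proof}[Proof of Corollary \ref{c:gen}]
For the first bound, apply Theorem \ref{t:multi}(i) to $h(x)=g(x_1+\dots+x_p)$, for which $M_k(h)=p^{k/2}\|g^{(k)}\|_\infty$. For the second, take $f$ as in \eqref{e:stein} and put $\Phi(x)=\int_0^{x_1+\dots+x_p}f(y)\,dy$. Then $\Lop\Phi(W)=Uf(U)-f'(U)$, $M_2(\Phi)\le p\sqrt{2/\pi}$ and $M_3(\Phi)\le2p^{3/2}$, and Lemma \ref{l:multi} applies.
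\end{proof}

\section{Proofs}\label{s:proofs}

\begin{proof}[\bf Proof of Proposition \ref{p:key}]
Let $\alpha,\beta$ range over the pairs $(J,K)\in\D_p\times\D_q$ with $J\cap K\ne\emptyset$. For $\alpha=(J,K)$ and $S\subseteq[n]$, write
\[
\alpha^\cap=J\cap K,\qquad\alpha^\cup=J\cup K,\qquad Y_\alpha=F_JG_K,\qquad c(\alpha,S)=\bigl\|\E[Y_\alpha\,|\,\F_S]\bigr\|_2 .
\]
Since $D_aF\,D_aG=\sum_{\alpha:\,a\in\alpha^\cap}Y_\alpha$, we have
\begin{align}
\Var\Bigl(\sum_aD_aF\,D_aG\Bigr)&=\sum_{\alpha,\beta}|\alpha^\cap|\,|\beta^\cap|\,\Cov(Y_\alpha,Y_\beta),\label{e:x1}\\
\sum_a\E\bigl[(D_aF\,D_aG)^2\bigr]&=\sum_{\alpha,\beta}|\alpha^\cap\cap\beta^\cap|\;\E[Y_\alpha Y_\beta].\label{e:x2}
\end{align}

\smallskip\noindent{\it Step 1: conditioning on the shared variables.}
Given $\alpha$ and $\beta$, let $S=\alpha^\cup\cap\beta^\cup$. If $S=\emptyset$, the corresponding terms of \eqref{e:x1} and \eqref{e:x2} vanish. In any case $Y_\alpha$ and $Y_\beta$ are conditionally independent given $\F_S$, so $\E[Y_\alpha Y_\beta]$ and $\Cov(Y_\alpha,Y_\beta)$ do not change when both variables are replaced by their conditional expectations given $\F_S$. By the Cauchy--Schwarz inequality, both numbers are at most $c(\alpha,S)c(\beta,S)$ in absolute value.

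Now group the terms according to $S$, and relax the condition $\alpha^\cup\cap\beta^\cup=S$ to $\alpha^\cup\cap\beta^\cup\supseteq S$. As $|\alpha^\cap|\le p$, we obtain
\begin{equation}\label{e:both}
\Var\Bigl(\sum_aD_aF\,D_aG\Bigr)\le p^2\,\Sigma,\qquad\sum_a\E\bigl[(D_aF\,D_aG)^2\bigr]\le p\,\Sigma,
\end{equation}
where
\[
\Sigma:=\sum_{\emptyset\ne S\subseteq[n]}\Bigl(\sum_{\alpha:\,\alpha^\cup\supseteq S}c(\alpha,S)\Bigr)^2 .
\]

\smallskip\noindent{\it Step 2: counting.}
Since $|\alpha^\cup|\le p+q-1$, only sets $S$ of size $m=p+q-t$ with $1\le t\le p+q-1$ contribute to $\Sigma$. Fix such a set, and let $\alpha=(J,K)$ satisfy $J\cup K\supseteq S$ and $|J\cap K|=r$. Then $|(J\cup K)\setminus S|=t-r$.

If some $a\in J\triangle K$ lies outside $S$, then exactly one factor of $Y_\alpha$ involves $X_a$, and \eqref{e:deg} gives $c(\alpha,S)=0$. Otherwise $0\le t-r\le r$, and \eqref{e:cond} gives
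\[
c(\alpha,S)=\binom np^{-1/2}\binom nq^{-1/2}\|\psi\star_r^{t-r}\phi\|_2 .
\]
A pair of the latter kind is determined by splitting $S$ into $J\setminus K$, $K\setminus J$ and $J\cap K\cap S$, and then choosing the remaining $t-r$ elements of $J\cap K$ outside $S$. So there are $\binom m{p-r,\,q-r,\,2r-t}\binom{n-m}{t-r}$ such pairs. As there are $\binom nm$ sets $S$ of size $m$,
\begin{equation}\label{e:Sigma}
\Sigma=\sum_{t=1}^{p+q-1}\Bigl(\sum_{r=\lceil t/2\rceil}^{t\wedge p\wedge q}\gamma_n(p,q,t,r)\,\|\psi\star_r^{t-r}\phi\|_2\Bigr)^2\le A_1(\psi,\phi)^2,
\end{equation}
the last inequality being a consequence of \eqref{e:C}.

By Lemma \ref{l:ibp}, the mean of $\frac1p\sum_aD_aF\,D_aG$ is $\E[FG]$, so \eqref{e:both} and \eqref{e:Sigma} yield \eqref{e:key1}. Taking $G=F$ in the same three statements, we get
\[
\sum_a\E|D_aF|^3\le\Bigl(\sum_a\E(D_aF)^2\Bigr)^{1/2}\Bigl(\sum_a\E(D_aF)^4\Bigr)^{1/2}\le\sqrt p\,\|\psi\|_2\cdot\sqrt p\,A_1(\psi,\psi),
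\]
which is \eqref{e:key2}.
\end{proof}

\begin{proof}[\bf Proof of Lemma \ref{l:multi}]
Let $P=\diag(p_1,\dotsc,p_d)$. Apply \eqref{e:ibp} with $F=W(i)$ and $u=\partial_if$, divide by $p_i$, and sum over $i$:
\[
\E\langle W,\nabla f(W)\rangle=\sum_a\E\bigl\langle P^{-1}D_aW,\ \nabla f(W)-\nabla f(W-D_aW)\bigr\rangle .
\]
The difference of the two gradients is within $\frac12M_3(f)|D_aW|^2$ of $\nabla^2f(W)D_aW$. Since $|\partial_{ik}f|\le M_2(f)$ and $\|P^{-1}\|_\op=1/p_1$, it follows that
\[
\bigl|\E[\Lop f(W)]\bigr|\le M_2(f)\sum_{i,k}\E\Bigl|\frac1{p_i}\sum_aD_aW(i)\,D_aW(k)-v_{ik}\Bigr|+\frac{M_3(f)}{2p_1}\sum_a\E|D_aW|^3 .
\]
Bound the first sum by \eqref{e:key1}, and the second by $|x|^3\le\sqrt d\sum_i|x_i|^3$ and \eqref{e:key2}.
\end{proof}

\begin{proof}[\bf Proof of Lemma \ref{l:g}]
Represent $\psi_i\star_r^l\psi_k$ by \eqref{e:cond}, with sets $J,K,S\subseteq\N$. By \eqref{e:hoeff} it is a signed sum of $2^{i+k}$ terms
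\[
\E\bigl[g_{|J'|}(X_{J'})\,g_{|K'|}(X_{K'})\,\big|\,\F_S\bigr],\qquad J'\subseteq J,\quad K'\subseteq K .
\]
Integrating out one variable turns $g_j$ into $g_{j-1}$. We may therefore delete from $J'$ and $K'$ the elements of $(J'\triangle K')\setminus S$ without changing the term. After this deletion, \eqref{e:cond} shows that the term has norm $\|g_j\star_a^bg_m\|_2$, with $j=|J'|$, $m=|K'|$, $a=|J'\cap K'|$ and $b=|(J'\cap K')\setminus S|$. Clearly $j\le i$, $m\le k$, $b\le a\le r\wedge j\wedge m$ and $b\le l$. Moreover,
\[
a-b=|J'\cap K'\cap S|\le r-l,\qquad j+m-a-b=|(J'\cup K')\cap S|\le i+k-r-l,
\]
and $j=m=p$ forces $(J',K')=(J,K)$. The triangle inequality completes the proof.
\end{proof}

\end{document}
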